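\documentclass[reqno]{amsart}
\usepackage{amssymb, amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bff{\mathbf{f}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Stokes system]{A short proof of the $L_q$-estimates for the Stokes
system with coefficients measurable in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Dong and Kim on the stationary Stokes
system. The first is the $\dot W^1_q$-estimate, $q\in[2,\infty)$, in the whole
space and a half space for coefficients depending measurably on one variable.
The second is the $W^1_q$-solvability, $q\in(1,\infty)$, for partially BMO
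coefficients on bounded domains with a small Lipschitz constant. The proof
rests on the energy estimate, a tangential mollifier, and the Vitali covering
lemma. It needs no comparison problems and no regularity theory for the
homogeneous system. The smallness required of the coefficients and the boundary
turns out to depend only on the dimension, the ellipticity constant, and $q$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns $W^1_q$-estimates and solvability for the stationary Stokes
system
\begin{equation}\label{stokes}
\begin{cases}
D_\alpha(A^{\alpha\beta}D_\beta u)+\nabla p=f+D_\alpha f_\alpha
 &\text{in }\Omega,\\
\Div u=g &\text{in }\Omega,\\
u=0 &\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega$ is a domain in $\bR^d$, $d\ge2$, the $A^{\alpha\beta}$ are
$d\times d$ matrices, and repeated Greek indices are summed from $1$ to $d$.
For the Laplace operator, the $W^1_q$-theory goes back to Cattabriga
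\cite{Ca61} in smooth domains and to Galdi, Simader, and Sohr \cite{GSS94} in
domains with a small Lipschitz constant. Regular variable coefficients were
treated by Giaquinta and Modica \cite{GM82}, and coefficients with small mean
oscillation by Choi and Lee \cite{CL17}.

Dong and Kim \cite{DK16} removed all regularity of the coefficients in one
direction, which may change from ball to ball. This class of coefficients
originates in the work of Kim and Krylov \cite{KK07} and Krylov \cite{Kr09}.
The proof in \cite{DK16} starts from H\"older estimates for the homogeneous
system with coefficients $A^{\alpha\beta}(x_1)$. These are turned into mean
oscillation estimates by solving auxiliary boundary value problems, with the
help of Hardy's inequality near the boundary. A generalized Fefferman--Stein
theorem on spaces of homogeneous type then bounds $Du$, and the divergence
equation in $L_{q'}$ bounds $p$. A second proof, valid in Reifenberg flat
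domains, was given by the same authors in \cite{DK18}; see also \cite{CDK18}
for the conormal problem. It combines the regularity theory for the homogeneous
system and the auxiliary problems with Gehring's lemma and a level set
argument.

Our purpose is to prove both main theorems of \cite{DK16} more simply. Of the
tools just listed we keep only a level set lemma, which is proved below. We use
no maximal functions and no $L_q$-theory for the Laplacian or the classical
Stokes system. Beyond textbook facts on Sobolev and Banach spaces and the
Vitali lemma, the one result we quote is the solvability of the divergence
equation in $L_2$. We do not treat the weights or the Reifenberg flat domains
of \cite{DK18}.

The idea is as follows. Suppose that $A^{\alpha\beta}=A^{\alpha\beta}(x_1)$,
and let $S$ be the identity minus a mollifier of width $\tau$ in the remaining
variables. Since $S$ commutes with the system, the energy estimate shows that
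each application of $S$ reduces the local $L_2$-norm of $(Du,p)$ by a factor
$N\tau$, up to the data. On the other hand, $1-S^m$ is smoothing in the
tangential variables, and the fundamental theorem of calculus in $x_1$ gives a
pointwise bound for this part of the solution. Thus $(Du,p)$ is bounded by
$N\tau^{-d}$ up to an error of size $N\tau^m$ in $L_2$. The first bound is
crude, but an $L_q$-estimate only requires $(\tau^{-d})^{q-2}(\tau^m)^2$ to be
small, and $m$ is at our disposal. The pressure is carried along with $Du$
throughout. A curved boundary is flattened by a map which moves only a thin
layer, and therefore changes the coefficients only on a set of small measure.

Several ingredients are borrowed. Working with the tangential derivatives and
the normal flux is classical for laminates \cite{CKV86}, and is the key idea of
\cite{DK11,DK16}. The energy estimate is applied to a cut-off of both the
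velocity and the pressure in \cite{DK18}. Lemma \ref{levelset} is a form of the
argument of Caffarelli and Peral \cite{CP98}, with the stopping radii of Acerbi
and Mingione \cite{AM07}. The operators $1-S^m$ are standard in approximation
theory, and mollification in part of the variables is used for partial Schauder
estimates in \cite{DSK15}. The flattening map is of the type introduced by
Hanzawa \cite{Ha81}. The main new point is that the crude splitting described
above can replace the comparison with regular solutions.

Section \ref{sec2} states the theorems, and Section \ref{sec3} contains the
energy estimate and the level set lemma. The splitting is carried out in
Section \ref{sec4} and extended to general coefficients and domains in Section
\ref{sec5}. The two theorems are deduced in Sections \ref{sec6} and \ref{sec7}.

Our notation is the following. We write $x=(x_1,x')$,
$\bR^d_+=\{x_1>0\}$, $q'=q/(q-1)$, $a_+=\max(a,0)$, and
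$a\wedge b=\min(a,b)$. Balls in $\bR^d$ and $\bR^{d-1}$ are $B_r(x)$ and
$B'_r(x')$, with the center omitted if it is the origin, and $\kappa B$ is the
concentric dilate of a ball $B$. The average of $v$ over $G$ is $(v)_G$. The
letter $H$ stands for either $\bR^d$ or $\bR^d_+$, and
$$
C_r=(-r,r)\times B'_r,\qquad Q_r=H\cap C_r.
$$
The space $\mathring W^1_q(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in
$W^1_q(\Omega)$. For the domains considered here, it consists of the functions
with zero trace.

\section{Main results}\label{sec2}

We regard $Du$ as the matrix with columns $D_\beta u$. The coefficients define
a linear map $A(x)$ on $d\times d$ matrices: if $\xi$ has columns $\xi_\beta$,
then $A\xi$ has columns $A^{\alpha\beta}\xi_\beta$. We always assume that $A$
is measurable on $\bR^d$ and that, for some $\delta\in(0,1)$,
\begin{equation}\label{ell}
|A\xi|\le\delta^{-1}|\xi|,\qquad A\xi:\xi\ge\delta|\xi|^2,
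\end{equation}
where the colon is the Euclidean inner product of matrices. No symmetry is
assumed. Equations are understood in the sense of distributions.

\begin{theorem}\label{thm1}
Let $q\in[2,\infty)$, $\Omega\in\{\bR^d,\bR^d_+\}$, and $A=A(x_1)$. Every
solution $(u,p)\in\mathring W^1_q(\Omega)^d\times L_q(\Omega)$ of
\eqref{stokes} with $f=0$ and $f_\alpha,g\in L_q(\Omega)$ satisfies
$$
\|Du\|_{L_q(\Omega)}+\|p\|_{L_q(\Omega)}
\le N(d,\delta,q)\big(\|f_\alpha\|_{L_q(\Omega)}+\|g\|_{L_q(\Omega)}\big).
$$
\end{theorem}

For bounded domains we use the two assumptions of \cite{DK16}. Coordinate
systems are obtained from the original one by rigid motions, and $|A|$ is the
operator norm. Another choice of norm changes $\delta$ and $\gamma$ only by
factors depending on $d$.

\begin{assumption}\label{asm1}
There is $R_0>0$ such that, whenever $x_0\in\partial\Omega$ and $0<r\le R_0$,
in suitable coordinates
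\begin{equation}\label{graph}
\Omega\cap B_r(x_0)=\{x\in B_r(x_0):x_1>\phi(x')\},
\end{equation}
where $\phi$ has Lipschitz constant at most $1/16$ on $B'_r(x_0')$.
\end{assumption}

\begin{assumption}[$\gamma,\rho$]\label{asm2}
Here $\gamma,\rho\in(0,1/16)$. There is $R_1>0$ such that the following hold
for $0<r\le R_1$.
\begin{enumerate}
\item If $B_r(x_0)\subset\Omega$, then in coordinates depending on $x_0$ and
$r$,
\begin{equation}\label{osc}
(|A-\bar A|)_{B_r(x_0)}\le\gamma,\quad\text{where}\quad
\bar A(x_1)=\frac1{|B'_r|}\int_{B'_r(x_0')}A(x_1,z')\,dz'.
\end{equation}
\item If $x_0\in\partial\Omega$, then in coordinates depending on $x_0$ and
$r$, both \eqref{osc} and \eqref{graph} hold, and $\phi$ has Lipschitz constant
at most $\rho$ on $B'_r(x_0')$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm2}
Let $q,q_1\in(1,\infty)$ with $q_1\ge qd/(q+d)$. There are
$\gamma,\rho\in(0,1/16)$, depending only on $d$, $\delta$, and $q$, with the
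following property. Suppose that $\operatorname{diam}\Omega\le K$ and that
Assumptions \ref{asm1} and \ref{asm2} $(\gamma,\rho)$ hold. Then for all
$f\in L_{q_1}(\Omega)$ and $f_\alpha,g\in L_q(\Omega)$ with $(g)_\Omega=0$, the
system \eqref{stokes} has a unique solution
$(u,p)\in\mathring W^1_q(\Omega)^d\times L_q(\Omega)$ with $(p)_\Omega=0$, and
\begin{equation}\label{main}
\|Du\|_{L_q(\Omega)}+\|p\|_{L_q(\Omega)}
\le N\big(\|f\|_{L_{q_1}(\Omega)}+\|f_\alpha\|_{L_q(\Omega)}
+\|g\|_{L_q(\Omega)}\big),
\end{equation}
where $N=N(d,\delta,R_0,R_1,K,q,q_1)$.
\end{theorem}

\begin{remark}
Since $(g)_\Omega=0$ whenever a solution exists, Theorem \ref{thm2} contains
the a priori estimate of \cite{DK16} as well as the solvability. In \cite{DK16}
and in \cite{DK18} the smallness parameters are also allowed to depend on $R_0$
and $K$.
\end{remark}

\section{Auxiliary results}\label{sec3}

Until the last step of Section \ref{sec7} we take $f=0$. Let $\bff$ be the
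matrix with columns $f_\alpha$, and set
$$
W=(Du,p),\qquad F=(\bff,g),\qquad \sigma=ADu+pI-\bff.
$$
The differential equations in \eqref{stokes} then read
\begin{equation}\label{sys}
\Div\sigma:=D_\alpha(\sigma e_\alpha)=0,\qquad \Div u=g.
\end{equation}

The following result is classical. See \cite{Bo79} and
\cite[Section III.3]{Ga11}, and also \cite{ADM06} for the dependence of the
constant on the domain.

\begin{lemma}\label{bog}
Let $G$ be a bounded Lipschitz domain. There is a constant $K_1$ such that every
$v\in L_2(G)$ with $(v)_G=0$ equals $\Div\psi$ for some
$\psi\in\mathring W^1_2(G)^d$ with
$\|D\psi\|_{L_2(G)}\le K_1\|v\|_{L_2(G)}$. One can take $K_1=K_1(d)$ if
$G=Q_r$, and $K_1=K_1(d,R_0,K)$ if $G$ satisfies Assumption \ref{asm1} and
$\operatorname{diam}G\le K$.
\end{lemma}

\begin{lemma}\label{energy}
Let $G$ be a bounded Lipschitz domain, $\|\cdot\|=\|\cdot\|_{L_2(G)}$, and
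$(u,p)\in\mathring W^1_2(G)^d\times L_2(G)$. Suppose that either $(p)_G=0$ or
$p$ vanishes on a set of measure at least $|G|/2$. If $\|\Div u\|\le\Lambda$ and
$$
\Big|\int_G(ADu+pI):D\psi\,dx\Big|\le\Lambda\|D\psi\|
\quad\text{for all }\psi\in C_0^\infty(G)^d,
$$
then $\|Du\|+\|p\|\le N(\delta,K_1)\Lambda$.
\end{lemma}

\begin{proof}
The inequality extends to $\psi\in\mathring W^1_2(G)^d$ and is unchanged when
$p$ is replaced by $p_0=p-(p)_G$. Taking first $\psi$ from Lemma \ref{bog} with
$\Div\psi=p_0$, and then $\psi=u$, we get
$$
\|p_0\|\le K_1(\Lambda+\delta^{-1}\|Du\|),\qquad
\delta\|Du\|^2\le\Lambda(\|Du\|+\|p_0\|).
$$
By Young's inequality, $\|Du\|+\|p_0\|\le N\Lambda$. If $p$ vanishes on half of
$G$, then $|(p)_G|^2|G|/2\le\|p_0\|^2$, so that $\|p\|^2\le3\|p_0\|^2$.
\end{proof}

In the next lemma, what matters is the explicit relation between $\varepsilon$
and $M$.

\begin{lemma}\label{levelset}
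Let $2\le s<q<\infty$, $M\ge1$, and $\varepsilon>0$. Let $w,b\ge0$ with
$b\in L_q(\bR^d)$, and put $h=\max(w,b)$. Assume that either
$w\in L_q(\bR^d)$, or $s=2$ and $w\in L_2(\bR^d)$. Suppose that, for all balls
$B$ and all $\lambda>0$,
\begin{equation}\label{hyp}
(h^s)_{15B}\le\lambda^s\quad\Longrightarrow\quad
\int_B(w-M\lambda)_+^2\,dx\le\varepsilon\lambda^2|B|.
\end{equation}
There is $c=c(d,q,s)>0$ such that $\varepsilon M^{q-2}\le c$ implies
$\|w\|_{L_q}\le\|b\|_{L_q}$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$. The averages $(h^s)_{B_r(x)}$ are continuous in $r$ and tend
to zero as $r\to\infty$, uniformly in $x$. Hence almost every point of
$\{h>\lambda\}$ is the center of a largest ball on which the average of $h^s$
equals $\lambda^s$, and these balls have bounded radii. The Vitali lemma selects
disjoint balls $B^i$ among them such that the $5B^i$ cover $\{h>\lambda\}$ up to
a null set. They satisfy
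$$
\lambda^s|B^i|=\int_{B^i}h^s\,dx
\le\int_{B^i\cap\{h>\lambda/2\}}h^s\,dx+\frac12\lambda^s|B^i|.
$$
By maximality, \eqref{hyp} applies to $B=5B^i$. On the set $\{w>2M\lambda\}$ we
have $h>\lambda$ and $w\le2(w-M\lambda)$. Therefore
$$
\int_{\{w>2M\lambda\}}w^2\,dx
\le4\varepsilon\lambda^2\sum_i|5B^i|
\le8\cdot5^d\varepsilon\lambda^{2-s}\int_{\{h>\lambda/2\}}h^s\,dx.
$$
Multiply by $\lambda^{q-3}$ and integrate over $0<\lambda<k$. Fubini's theorem
gives
$$
\frac1{q-2}\int w^2\Big(\frac w{2M}\wedge k\Big)^{q-2}dx
\le\frac{8\cdot5^d\varepsilon}{q-s}\int h^s\big((2h)\wedge k\big)^{q-s}\,dx.
$$
Since $M\ge1$, for $\varepsilon M^{q-2}\le c(d,q,s)$ it follows that
$$
\int w^2(w\wedge k)^{q-2}\,dx\le\frac12\int h^s(h\wedge k)^{q-s}\,dx
\le\frac12\int w^s(w\wedge k)^{q-s}\,dx+\frac12\int b^q\,dx.
$$
If $w\in L_q$, let $k\to\infty$ and then absorb the first term on the right. If
$s=2$ and $w\in L_2$, that term is finite, so we absorb it first and then let
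$k\to\infty$.
\end{proof}

\section{High and low frequency estimates}\label{sec4}

In this section $A=A(x_1)$, $F\in L_2(Q_2)$, and
$(u,p)\in W^1_2(Q_2)^d\times L_2(Q_2)$ satisfies \eqref{sys} in $Q_2$, with
$u=0$ on $C_2\cap\partial H$. We fix an integer $m\ge1$ and
$0<\tau\le1/(2m)$. The constants $N$ depend only on $d$, $\delta$, and $m$. In
particular, they are independent of $\tau$.

Choose an even function $\zeta\in C_0^\infty(B'_1)$ with $\zeta\ge0$ and unit
integral, and define
$$
Sv(x)=\int_{B_1'}\big(v(x)-v(x_1,x'-\tau z')\big)\zeta(z')\,dz'.
$$
By Minkowski's inequality,
\begin{equation}\label{S}
\|Sv\|_{L_2(Q_r)}\le2\|v\|_{L_2(Q_{r+\tau})},\qquad
\|Sv\|_{L_2(Q_r)}\le\tau\|Dv\|_{L_2(Q_{r+\tau})}.
\end{equation}
The operator $S$ is symmetric, preserves zero traces on $\partial H$, and
commutes with derivatives and with multiplication by functions of $x_1$. Hence
$(S^ju,S^jp)$ satisfies the same system and boundary condition in
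$Q_{2-j\tau}$, with data $S^jF$.

\begin{lemma}\label{high}
We have
$\|S^mW\|_{L_2(Q_1)}\le N\tau^m\|W\|_{L_2(Q_2)}+N\|F\|_{L_2(Q_2)}$.
\end{lemma}

\begin{proof}
We claim that, for $1+1/m\le r\le2$, every such solution in $Q_r$ satisfies
\begin{equation}\label{step}
\|SW\|_{L_2(Q_{r-1/m})}\le N\tau\|W\|_{L_2(Q_r)}+N\|F\|_{L_2(Q_r)}.
\end{equation}
The lemma follows by applying \eqref{step} to $(S^ju,S^jp)$ with $r=2-j/m$,
$j=0,\dots,m-1$, and bounding $S^jF$ by the first inequality in \eqref{S}.

Take $\eta\in C_0^\infty(C_{r-1/(2m)})$ with $\eta=1$ on $C_{r-1/m}$ and
$\|\eta\|_{C^2}\le N$. The pair $(\hat u,\hat p)=(\eta Su,\eta Sp)$, extended by
zero, belongs to $\mathring W^1_2(Q_3)^d\times L_2(Q_3)$ and vanishes on
$Q_3\setminus Q_2$, which is more than half of $Q_3$. Moreover,
$$
AD\hat u+\hat pI=\eta S\sigma+\eta S\bff+A(Su\otimes\nabla\eta),\qquad
\Div\hat u=\eta Sg+Su\cdot\nabla\eta.
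$$
By \eqref{S}, each term on the right of these identities, except
$\eta S\sigma$, is bounded in $L_2$ by the right-hand side of \eqref{step}. For
the remaining term, let $\psi\in C_0^\infty(Q_3)^d$. Testing $\Div S\sigma=0$
with $\eta\psi$ and using the symmetry of $S$, we find
$$
\int\eta S\sigma:D\psi\,dx=-\int S\sigma:(\psi\otimes\nabla\eta)\,dx
=-\int_{Q_r}\sigma:S(\psi\otimes\nabla\eta)\,dx.
$$
By \eqref{S} and the Poincar\'e inequality, this is at most
$N\tau\|\sigma\|_{L_2(Q_r)}\|D\psi\|_{L_2(Q_3)}$ in absolute value. Since
$|\sigma|\le N(|W|+|F|)$, Lemma \ref{energy} for $(\hat u,\hat p)$ in $Q_3$
gives \eqref{step}.
\end{proof}

\begin{proposition}\label{model}
If $\|W\|_{L_2(Q_2)}\le\lambda$ and $\|F\|_{L_2(Q_2)}\le\tau^m\lambda$, then
$$
\big\|(|W|-N\tau^{-d}\lambda)_+\big\|_{L_2(Q_1)}\le N\tau^m\lambda.
$$
\end{proposition}

\begin{proof}
Following \cite{DK16}, consider $U=(D_2u,\dots,D_du,\sigma e_1)$. The quantities
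$$
a:=A^{11}D_1u+pe_1=\sigma e_1+f_1-\sum_{j\ge2}A^{1j}D_ju,\qquad
D_1u_1=g-\sum_{j\ge2}D_ju_j
$$
are bounded by $N(|U|+|F|)$. By \eqref{ell},
$\delta|D_1u|^2\le a\cdot D_1u-pD_1u_1$ and $|p|\le|a|+\delta^{-1}|D_1u|$. Thus
Young's inequality yields
\begin{equation}\label{alg}
|W|\le N(|U|+|F|).
\end{equation}
Also, $D_1(D_ju)=D_j(D_1u)$ and $D_1(\sigma e_1)=-\sum_{j\ge2}D_j(\sigma e_j)$,
so that
\begin{equation}\label{D1U}
D_1U=\sum_{j\ge2}D_jV_j,\quad\text{where}\quad|U|+|V_j|\le N(|W|+|F|).
\end{equation}

The operator $P=1-S^m$ is a polynomial without constant term in the mollifier
$1-S$. It is therefore the convolution in $x'$ with a kernel
$k=\tau^{1-d}\zeta_m(\cdot/\tau)$, where $\zeta_m\in C_0^\infty(B'_m)$ does not
depend on $\tau$. In particular, $k$ is supported in $B'_{1/2}$ and
$|k|+|Dk|\le N\tau^{-d}$. Moving the derivatives $D_j$ in \eqref{D1U} onto $k$,
we obtain in $Q_1$
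$$
|PU(x)|+|D_1PU(x)|\le N\tau^{-d}\int_{B'_2}(|W|+|F|)(x_1,y')\,dy'.
$$
On an interval of length at least one, $\sup|v|\le\int(|v|+|v'|)$. Using this
in $x_1$ gives $|PU|\le N\tau^{-d}\lambda$ a.e.\ in $Q_1$.

Finally, $U$ is a linear function of $(W,F)$ with bounded coefficients depending
only on $x_1$, so $|S^mU|\le N(|S^mW|+|S^mF|)$. Inserting $U=PU+S^mU$ into
\eqref{alg}, we get
$$
|W|\le N\tau^{-d}\lambda+N\big(|S^mW|+|S^mF|+|F|\big)\quad\text{in }Q_1.
$$
By Lemma \ref{high} and \eqref{S}, the last term has $L_2(Q_1)$-norm at most
$N\tau^m\lambda$.
\end{proof}

\section{Level set estimates}\label{sec5}

Now let $A$ and a possibly unbounded domain $\Omega$ satisfy Assumption
\ref{asm2} $(\gamma,\rho)$. Let
$(u,p)\in\mathring W^1_t(\Omega)^d\times L_t(\Omega)$, for some
$t\in[2,\infty)$, satisfy \eqref{sys} in $\Omega$. We extend $W$ and $F$ by zero
to $\bR^d$ and put
$$
R=R_1/12,\qquad W_R(x)=(|W|^2)^{1/2}_{B_R(x)}.
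$$
The function $W_R$ accounts for balls too large for Assumption \ref{asm2}.
Since $\|W_R\|_{L_2}=\|W\|_{L_2}$ and $W_R\le|B_R|^{-1/2}\|W\|_{L_2}$, we have
\begin{equation}\label{WR}
\|W_R\|_{L_q}\le|B_R|^{1/q-1/2}\|W\|_{L_2},\qquad q\ge2.
\end{equation}

\begin{lemma}\label{local}
Let $m\ge1$ be an integer, $0<\tau\le1/(2m)$, $s_0\in(2,\infty)$, and
\begin{equation}\label{small}
(\gamma+\sqrt\rho)^{1/2-1/s_0}\le\tau^m.
\end{equation}
There is $N_0=N_0(d,\delta,m)\ge1$ such that \eqref{hyp} holds with $s=s_0$ and
$$
w=|W|,\quad b=\tau^{-m}\max(|F|,W_R),\quad M=N_0\tau^{-d},\quad
\varepsilon=N_0\tau^{2m}.
$$
If $A$ is constant, it also holds with $s=2$.
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $r$ with $(h^s)_{15B}\le\lambda^s$. We may assume
that $B$ meets $\Omega$. If $r>R$, then by Fubini's theorem and H\"older's
inequality,
$$
\int_B|W|^2\,dx\le\int_{2B}W_R^2\,dx\le\tau^{2m}\int_{15B}h^2\,dx
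\le15^d\tau^{2m}\lambda^2|B|,
$$
which suffices.

Let $r\le R$. Either $3B\subset\Omega$, and we put $B^*=B$, or $3B$ contains a
point $z\in\partial\Omega$, and we put $B^*=B_{4r}(z)$. In both cases
$B\subset B^*$, $3B^*\subset15B$, and Assumption \ref{asm2} applies to $3B^*$.
We pass to the coordinates it provides, rotating $u$ together with $x$. This
conjugates $A$ by an isometry, so \eqref{ell}, \eqref{osc}, and the form of
\eqref{sys} are preserved. After a translation and a dilation we may assume that
$B^*=B_1$. Then $B$ has radius $1$ or $1/4$, $B\subset C_1$, $C_2\subset B_3$,
and
\begin{equation}\label{norm}
\|W\|_{L_s(B_3)}\le N\lambda,\qquad\|F\|_{L_2(B_3)}\le N\tau^m\lambda.
\end{equation}

We next define a bi-Lipschitz map $\Phi$ of $Q_2$ such that $J=D\Phi$ satisfies
\begin{equation}\label{Phi}
\begin{gathered}
\Phi(Q_j)=\Omega\cap C_j\quad(j=1,2),\qquad|J-I|\le3\sqrt\rho<3/4,\\
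\Phi(y)=y\quad\text{unless }0<y_1<\sqrt\rho.
\end{gathered}
\end{equation}
In the interior case, take $H=\bR^d$ and $\Phi(y)=y$. In the boundary case, take
$H=\bR^d_+$ and
$$
\Phi(y)=\big(y_1+\phi(y')(1-y_1/\sqrt\rho)_+,\ y'\big).
$$
Here $\phi(0)=0$, so $|\phi|\le2\rho$ on $B'_2$, and $\Phi(y)-y$ has Lipschitz
constant at most $2\sqrt\rho+\rho$ on $Q_2$. For fixed $y'$, the first component
of $\Phi$ maps $(0,j)$ increasingly onto $(\phi(y'),j)$. This proves
\eqref{Phi}.

On $Q_2$ set
$$
\tilde u=u\circ\Phi,\qquad\tilde p=p\circ\Phi,\qquad
\tilde\sigma=(\det J)(\sigma\circ\Phi)(J^{-1})^{\operatorname{tr}}.
$$
Then $\tilde u=0$ on $C_2\cap\partial H$. Testing $\Div\sigma=0$ with
$\psi\circ\Phi^{-1}$, $\psi\in C_0^\infty(Q_2)^d$, shows that
$\Div\tilde\sigma=0$. Hence $(\tilde u,\tilde p)$ is a solution of the kind
considered in Section \ref{sec4}, with the coefficients $\bar A(y_1)$ from
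\eqref{osc} and the data
$$
\tilde F=(\bar AD\tilde u+\tilde pI-\tilde\sigma,\ \Div\tilde u).
$$
Write $\tilde W=(D\tilde u,\tilde p)$. Since $D\tilde u=(Du\circ\Phi)J$, we see
from \eqref{Phi} that
$$
|\tilde W-W\circ\Phi|\le3\sqrt\rho\,|W\circ\Phi|,\qquad
|\tilde\sigma-\sigma\circ\Phi|\le N\sqrt\rho\,|\sigma\circ\Phi|.
$$
Consequently $\frac14|W\circ\Phi|\le|\tilde W|\le2|W\circ\Phi|$ and
\begin{equation}\label{Ftilde}
|\tilde F|\le N|F\circ\Phi|+N(\sqrt\rho+\omega)|W\circ\Phi|,
\quad\text{where}\quad\omega=|A\circ\Phi-\bar A|.
\end{equation}

If $A$ is constant, then $\omega=0$. In general $\omega\le2/\delta$, and
$\int_{Q_2}\omega\,dy\le N(\gamma+\sqrt\rho)$ by \eqref{osc} and the last
property in \eqref{Phi}. So for $s=s_0$, H\"older's inequality, \eqref{small},
and \eqref{norm} give
$$
\|\omega\,(W\circ\Phi)\|_{L_2(Q_2)}
\le N(\gamma+\sqrt\rho)^{1/2-1/s_0}\|W\|_{L_{s_0}(B_3)}\le N\tau^m\lambda.
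$$
Note that \eqref{small} also implies $\sqrt\rho\le\tau^m$. In either case,
\eqref{norm} and \eqref{Ftilde} now yield
$\|\tilde F\|_{L_2(Q_2)}\le N\tau^m\lambda$ and
$\|\tilde W\|_{L_2(Q_2)}\le N\lambda$. We apply Proposition \ref{model} with
$N\lambda$ in place of $\lambda$ and change variables back. Since
$|W\circ\Phi|\le4|\tilde W|$ and $\Omega\cap B\subset\Phi(Q_1)$, we obtain
\eqref{hyp}.
\end{proof}

\begin{proposition}\label{global}
Let $q\in(2,\infty)$. There are $\gamma,\rho\in(0,1/16)$ and $N$, depending only
on $d$, $\delta$, and $q$, such that the following holds in the setting of this
section. If $F\in L_q$, and either $W\in L_q$, or $A$ is constant and
$W\in L_2$, then
\begin{equation}\label{glob}
\|W\|_{L_q}\le N\|F\|_{L_q}+N\|W_R\|_{L_q}.
\end{equation}
\end{proposition}

\begin{proof}
We have $W_R\in L_q$, by Jensen's inequality or by \eqref{WR}. Fix
$s_0=(q+2)/2$ and an integer $m>d(q-2)/2$. The constants in Lemma \ref{local}
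satisfy
$$
\varepsilon M^{q-2}=N_0^{q-1}\tau^{2m-d(q-2)}.
$$
Choose $\tau\le1/(2m)$ so small that this is at most $c(d,q,s)$ for both $s=2$
and $s=s_0$. Then choose $\gamma$ and $\rho$ to satisfy \eqref{small}, and apply
Lemma \ref{levelset}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm1}]
\noindent{\bf Case 1}: $q=2$. If $u$ and $p$ are in $C_0^\infty(\Omega)$, the
estimate is Lemma \ref{energy} in $Q_r$ with $H=\Omega$ and $r$ large. In
general, approximate $(u,p)$ in $W^1_2\times L_2$ by such pairs $(u_n,p_n)$.
They satisfy \eqref{sys} with the data
$$
\big(\bff+AD(u_n-u)+(p_n-p)I,\ \Div u_n\big),
$$
which converge to $F$ in $L_2$, so the estimate passes to the limit.

\noindent{\bf Case 2}: $q>2$. Assumption \ref{asm2} holds for all $\gamma$,
$\rho$, and $R_1$. Thus \eqref{glob} holds for every $R$, with the same $N$. For
any $V\in L_2\cap L_q$, Jensen's inequality and \eqref{WR} give
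$$
\|W_R\|_{L_q}\le\|(W-V)_R\|_{L_q}+\|V_R\|_{L_q}
\le\|W-V\|_{L_q}+|B_R|^{1/q-1/2}\|V\|_{L_2}.
$$
Such $V$ are dense in $L_q$, so $\|W_R\|_{L_q}\to0$ as $R\to\infty$. The theorem
follows.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec7}

Let $X_q$ be the space of pairs
$(u,p)\in\mathring W^1_q(\Omega)^d\times L_q(\Omega)$ with $(p)_\Omega=0$,
normed by $\|(Du,p)\|_{L_q(\Omega)}$. It is isometric to a closed subspace of
$L_q(\Omega)^{d^2+1}$, and hence reflexive. Define $T_A:X_q\to X_{q'}^*$ by
$$
\langle T_A(u,p),(\psi,\pi)\rangle
=\int_\Omega\big(ADu:D\psi+p\Div\psi+\pi\Div u\big)\,dx.
$$
Its adjoint is $T_{A^*}:X_{q'}\to X_q^*$, where the transpose $A^*$ satisfies
the same assumptions as $A$. By the Hahn--Banach theorem, every
$\ell\in X_{q'}^*$ can be written as
$$
\ell(\psi,\pi)=\int_\Omega(\bff:D\psi+g\pi)\,dx.
$$
After subtracting a constant from $g$, we may assume that $(g)_\Omega=0$ and
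$\|F\|_{L_q}\le2\|\ell\|$. The equation $T_A(u,p)=\ell$ is then equivalent to
\eqref{sys}.

\begin{proof}[Proof of Theorem \ref{thm2}]
We first show that $T_A:X_q\to X_{q'}^*$ is invertible, with
$\|T_A^{-1}\|\le N(d,\delta,R_0,R_1,K,q)$.

\noindent{\bf Case 1}: $q=2$. By Lemma \ref{energy}, both $T_A$ and its adjoint
are bounded below, with a constant depending only on $d$, $\delta$, $R_0$, and
$K$. This gives the claim.

\noindent{\bf Case 2}: $q>2$. Take $\gamma$ and $\rho$ from Proposition
\ref{global}. Let $(u,p)\in X_q$, and represent $T_A(u,p)$ by $F$ as above. By
\eqref{glob}, \eqref{WR}, and Lemma \ref{energy},
\begin{equation}\label{apriori}
\|W\|_{L_q}\le N\|F\|_{L_q}+N\|W\|_{L_2}
\le N\|F\|_{L_q}+N\|F\|_{L_2}\le N\|T_A(u,p)\|.
\end{equation}
The coefficients $A_\theta=(1-\theta)\operatorname{Id}+\theta A$,
$\theta\in[0,1]$, satisfy \eqref{ell} and Assumption \ref{asm2} with the same
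constants, so \eqref{apriori} holds for them uniformly in $\theta$. By the
method of continuity, it remains to see that $T_{\operatorname{Id}}$ is onto.
Given $F\in L_q(\Omega)\subset L_2(\Omega)$ with $(g)_\Omega=0$, Case 1 provides
a solution $(u,p)\in X_2$. The coefficients are now constant, so Proposition
\ref{global} and \eqref{WR} show that $W\in L_q$. As $u$ has zero trace,
$(u,p)\in X_q$.

\noindent{\bf Case 3}: $q<2$. Take the constants $\gamma$ and $\rho$ for the
exponent $q'$. Then $T_A$ is the adjoint of $T_{A^*}:X_{q'}\to X_q^*$, to which
Case 2 applies.

Now let $f$, $f_\alpha$, and $g$ be as in the theorem. The condition on $q_1$
says that $1/q_1'\ge1/q'-1/d$, and $q_1'<\infty$. Hence the Sobolev inequality
gives $\|\psi\|_{L_{q_1'}}\le N(d,q,q_1,K)\|D\psi\|_{L_{q'}}$ for
$\psi\in\mathring W^1_{q'}(\Omega)^d$. The functional
$$
\ell(\psi,\pi)=\int_\Omega(\bff:D\psi-f\cdot\psi+g\pi)\,dx
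$$
therefore belongs to $X_{q'}^*$, with norm bounded by the right-hand side of
\eqref{main}. Since $(g)_\Omega=0$, the system \eqref{stokes} for
$(u,p)\in X_q$ is equivalent to $T_A(u,p)=\ell$. Existence, uniqueness, and
\eqref{main} follow.
\end{proof}

\end{document}
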